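\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short existence proof for fully localised gravity-capillary
solitary waves on deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

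\begin{document}
\maketitle

\begin{abstract}
A travelling water wave is \emph{fully localised} if its surface returns to
the rest level in all horizontal directions. Buffoni, Groves and Wahl\'en
found two families of such gravity-capillary waves on deep water, with
envelopes close to the ground state of the two-dimensional nonlinear
Schr\"odinger equation and its negative. We give a shorter proof of their
theorem. The flow is written as an explicit series of commutators, the
nonlinear terms are estimated by Young's inequality in a Wiener algebra, and
the cubic coefficient is read off from a Stokes wave. A single contraction
argument then produces the waves, with a sharper error estimate.
\end{abstract}

\section{Introduction}

Consider an irrotational flow of a perfect fluid which fills the region
$\{y<\eta(x,z,t)\}$ and moves under gravity and surface tension. Write
$\nabla=(\partial_x,\partial_z)$ for the horizontal gradient. In
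dimensionless variables the velocity potential $\varphi$ and the elevation
$\eta$ satisfy
\begin{align}
&\varphi_{xx}+\varphi_{yy}+\varphi_{zz}=0, && y<\eta, \label{WW1}\\
&\varphi_y\to0, && y\to-\infty, \label{WW2}\\
&\eta_t=\varphi_y-\nabla\eta\cdot\nabla\varphi, && y=\eta, \label{WW3}\\
&\varphi_t=-\tfrac12(|\nabla\varphi|^2+\varphi_y^2)-\eta+\kappa(\eta),
&& y=\eta, \label{WW4}
\end{align}
where $\kappa(\eta)=\nabla\cdot\big((1+|\nabla\eta|^2)^{-1/2}\nabla\eta\big)$.
A \emph{fully localised solitary wave} with speed $c$ is a nontrivial solution
which depends on $x$ and $t$ only through $x-ct$ and whose profile
$\eta(x,z)$ tends to zero as $|(x,z)|\to\infty$. We call a function
\emph{symmetric} if it is even in $x$ and even in $z$.

\begin{theorem}\label{main}
Let $\zeta_0$ be the unique symmetric, positive, decaying solution of
\begin{equation}\label{NLS}
-\tfrac12\zeta_{xx}-\zeta_{zz}+\zeta-\tfrac{11}{16}|\zeta|^2\zeta=0 .
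\end{equation}
If $\eps>0$ is small enough and $c^2=2(1-\eps^2)$, then
\eqref{WW1}--\eqref{WW4} admit two fully localised solitary waves with speed
$c$. Their profiles $\eta^\pm\in H^3(\R^2)$ are symmetric and satisfy
\[
\eta^\pm(x,z)=\pm\eps\zeta_0(\eps x,\eps z)\cos x+O(\eps^2)
\]
uniformly on $\R^2$.
\end{theorem}

With $o(\eps)$ in place of $O(\eps^2)$, this is the main theorem of Buffoni,
Groves \& Wahl\'en \cite{BGW22}. The waves had earlier been computed by
P\u{a}r\u{a}u, Vanden-Broeck \& Cooker \cite{PVC}. Our purpose is to simplify
the proof. Apart from textbook analysis we use only the classical facts about
$\zeta_0$ stated in Theorem~\ref{ground}, which are also quoted in
\cite{BGW22}.

Put $\varphi=c\,\phi(x-ct,y,z)$ and let
$V=(v,w)=(\nabla\phi,\phi_y)|_{y=\eta}$. (We always list the horizontal
components of a vector first.) The function $\phi$ has to satisfy
\eqref{WW1} and \eqref{WW2}, and the conditions at the surface become
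\begin{align}
w-\nabla\eta\cdot v&=-\eta_x, \label{kin}\\
\eta-\kappa(\eta)+c^2\big(\tfrac12|V|^2-e\cdot v\big)&=0, \label{dyn}
\end{align}
where $e=(1,0)$. In Section~\ref{sec:anal} we construct, for each small
$\eta$, a flow which satisfies \eqref{kin}. Condition \eqref{dyn} then turns
into a single equation
\begin{equation}\label{basic}
L\eta+N(\eta)=0,\qquad N(\eta)=\sum_{n\ge2}N_n(\eta),
\end{equation}
in which $N_n$ is homogeneous of degree $n$ and $L=\ell(D)$, $D=-\ii\nabla$, is
the Fourier multiplier with symbol
\begin{equation}\label{ell}
\ell(k)=1+|k|^2-c^2\frac{k_1^2}{|k|}
=(|k|-1)^2+\frac{2k_3^2}{|k|}+\frac{2\eps^2k_1^2}{|k|},
\qquad k=(k_1,k_3).
\end{equation}

When $\eps=0$ this symbol vanishes exactly at $\pm e$, and it does so to second
order. One therefore looks for a wave packet
$\eta\approx\eps\re(\zeta(\eps x,\eps z)\ee^{\ii x})$, and a formal expansion
leads to \eqref{NLS} (see Ablowitz \& Segur \cite{AS}). We justify the
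expansion in an algebra norm in which such a packet has size $\eps$. Since
$L^{-1}$ has size $\eps^{-2}$, terms of degree four and higher are then
negligible simply by counting powers of $\eps$ (Section~\ref{sec:red}). The
cubic term has a Lipschitz symbol, so only the value of this symbol at
$(e,e,-e)$ matters, and that value is determined by periodic waves independent
of $z$ (Section~\ref{sec:der}). The envelope and the remainder are found
together by one contraction (Section~\ref{sec:sol}).

From \cite{BGW22} we retain the use of a single equation for $\eta$, the
splitting of frequencies near $\pm e$, the subtraction of the quadratic
correction, and the appeal to nondegeneracy in a symmetric class. The following
parts of that proof are no longer needed: the boundary-value problem in Sobolev
spaces on a half-space; the preliminary fixed-point problem for the frequencies
away from $\pm e$, with its mixed-norm estimates; the three-dimensional formulae
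for the cubic terms and the separate treatment of certain quartic terms; and the
final passage from $H^1$ to uniform estimates.

The tools which replace them also have a history. Expansions of layer potentials
in Calder\'on commutators underlie the analyticity theorems of Coifman \& Meyer
\cite{CM} and Craig, Schanz \& Sulem \cite{CSS}, and Constantin \emph{et al.}\
\cite{CCGS} estimated similar series in Wiener algebras for the Muskat problem.
Weighted $L^1$ norms in Fourier space were used to justify amplitude equations
for gap solitons by Pelinovsky \& Schneider \cite{PS} and Dohnal, Pelinovsky \&
Schneider \cite{DPS}. The recursion in Lemma~\ref{stokes} is the classical Stokes
expansion (compare Craig \& Sulem \cite{CS}), and the periodic wave in
Proposition~\ref{coefficient} goes back at least to Wilton \cite{Wilton}. Related
perturbation arguments were given by Stefanov \& Wright \cite{SW} and Groves
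\cite{Groves}. For fully localised waves on water of finite depth we refer to the
variational theories in \cite{GS,BGSW,BGW18} and the recent perturbative
constructions by Gui \emph{et al.}\ \cite{GLLWY} and Groves \& Wahl\'en \cite{GW}.

\section{Analyticity}\label{sec:anal}

We normalise the Fourier transform by
$f(x,z)=\int\hat f(k)\ee^{\ii k\cdot(x,z)}\dd k$ and put $\br k=1+|k|$. For
$s\ge0$ and $0<\eps\le1$ let $\WW_s$ be the Banach space with norm
\[
\|f\|_s=\|\br k^s\hat f\|_{L^1}+\eps\|\br k^s\hat f\|_{L^2}.
\]
Thus $\|f\|_{L^\infty}\le\|f\|_0$, and functions in $\WW_3$ belong to
$H^3\cap C^3$ and vanish at infinity. Constants denoted by $C$ or implied by
$\lesssim$ do not depend on $\eps$ or on the degree $n$.

The \emph{$n$-linear multiplier} with symbol $m(\xi_1,\dots,\xi_n)$,
$\xi_j\in\R^2$, is
\[
m[f_1,\dots,f_n]=\int m(\xi_1,\dots,\xi_n)\prod_{j=1}^n
\hat f_j(\xi_j)\ee^{\ii\xi_j\cdot(x,z)}\dd\xi_1\cdots\mathrm{d}\xi_n .
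\]
The inequality $\br{\sum\xi_j}\le\prod\br{\xi_j}$ and Young's inequalities for
$L^1*L^1$ and $L^1*L^2$ show that
\begin{equation}\label{young}
|m|\le C\prod_j\br{\xi_j}^{p_j}
\quad\Longrightarrow\quad
\|m[f_1,\dots,f_n]\|_s\le C\prod_j\|f_j\|_{s+p_j},
\end{equation}
with the same constant on both sides.

Let $\eta\in\WW_3$ and $\sigma\in\WW_1$ be real. For $n\ge0$ and $\tau\ge0$ define
the real vector field
\begin{equation}\label{Pn}
P_n(\tau)\sigma=\sum_{j+l=n}\frac{\eta^j}{j!}\,
a_n(D)\Big(\frac{(-\eta)^l}{l!}\,\sigma\Big),
\end{equation}
where
\[
a_n(k)=|k|^n\ee^{-\tau|k|}r(k),\qquad r(k)=\Big(\frac{\ii k}{|k|},1\Big).
\]
These are the terms obtained by formally expanding the gradient of a
single-layer potential at depth $\tau$ below the surface. We verify the
properties we need directly from \eqref{Pn}.

\begin{lemma}\label{commutator}
The field $P_n(\tau)\sigma$ is a multiplier applied to $(\sigma,\eta,\dots,\eta)$
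whose symbol, as a function of $(\xi_0,\xi_1,\dots,\xi_n)$, is bounded by
$\sqrt2\,14^n|\xi_1|\cdots|\xi_n|$ for all $\tau\ge0$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear, so let $n\ge1$. With $\Delta_\xi f=f(\cdot+\xi)-f$, the
symbol is
\begin{equation}\label{difference}
\frac1{n!}\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}
a_n\Big(\xi_0+\sum_{j\in I}\xi_j\Big)
=\frac{(-1)^n}{n!}\,\Delta_{\xi_1}\cdots\Delta_{\xi_n}a_n(\xi_0).
\end{equation}
Fix $k\in\R^2\setminus\{0\}$. If $\omega\in\C^2$ and $|\omega-k|\le\frac14|k|$,
then $|\omega\cdot\omega-|k|^2|\le\frac9{16}|k|^2$, so
$\lambda=\sqrt{\omega\cdot\omega}$ is holomorphic and has positive real part.
Hence $a_n$ has the holomorphic extension
$\lambda^{n-1}\ee^{-\tau\lambda}(\ii\omega,\lambda)$ to this ball, where it is
bounded by $\sqrt2(\frac54|k|)^n$. Cauchy's estimate for
$s\mapsto a_n(k+\sum s_j\xi_j)$ on the polydisc $|s_j|\le|k|/(4n|\xi_j|)$ gives
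\[
|(\xi_1\cdot\nabla_k)\cdots(\xi_n\cdot\nabla_k)a_n(k)|
\le\sqrt2\,(5n)^n|\xi_1|\cdots|\xi_n| .
\]
The derivatives of $a_n$ of order $j\le n$ are $O(|k|^{n-j})$ at the origin, so
they are also its distributional derivatives on $\R^2$. Now apply the inequality
$\|\Delta_\xi f\|_{L^\infty}\le\|\xi\cdot\nabla_kf\|_{L^\infty}$ to each
difference in \eqref{difference}, and use $(5n)^n\le(5\ee)^nn!\le14^nn!$.
\end{proof}

\begin{proposition}\label{flow}
If $14\|\eta\|_3<1$, there is a solution $\phi$ of \eqref{WW1}, \eqref{WW2}
whose gradient is continuous on $\{y\le\eta\}$ and is given by
\begin{equation}\label{field}
(\nabla\phi,\phi_y)\big|_{y=\eta-\tau}=\sum_{n\ge0}P_n(\tau)\sigma,
\qquad\tau\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{commutator} and \eqref{young} give
$\|P_n(\tau)\sigma\|_1\le\sqrt2(14\|\eta\|_3)^n\|\sigma\|_1$, so the series
converges uniformly. The symbols \eqref{difference} are continuous in $\tau$ and
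tend to zero almost everywhere as $\tau\to\infty$. By dominated convergence the
sum is continuous on $\{y\le\eta\}$ and tends to zero uniformly as $y\to-\infty$.

For $\tau>0$ define $Q_n$ by replacing $r$ in the definition of $P_n$ with the
matrix $|k|\,r\otimes r$, which is symmetric and has trace $|k|\,r\cdot r=0$.
Since $(\ii k,|k|)=|k|r$ and $a_n=-\partial_\tau a_{n-1}$, the product rule yields
\[
\big(\nabla P_n\sigma+\nabla\eta\,\partial_\tau P_{n-1}\sigma,\
-\partial_\tau P_n\sigma\big)=Q_n\sigma\qquad(P_{-1}=0).
\]
In the coordinates $(x,z,\tau)$ the physical gradient is
$(\nabla+\nabla\eta\,\partial_\tau,-\partial_\tau)$. The Jacobian matrix of
$\sum_{n\le p}P_n\sigma$ is therefore
$\sum_{n\le p}Q_n\sigma-\partial_y(\nabla\eta\,P_p\sigma,0)$, and the last term
tends to zero as a distribution when $p\to\infty$. So the right-hand side of
\eqref{field} has zero curl and divergence in $\{y<\eta\}$. It is smooth by
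Weyl's lemma, and since the domain is simply connected it is the gradient of a
harmonic function.
\end{proof}

We now choose $\sigma$ so that \eqref{kin} holds. Let $\XX_s$ be the space of real,
symmetric functions in $\WW_s$. We use the same letter for a symmetric multilinear
map and the associated homogeneous polynomial, so that $N_2(\eta)=N_2(\eta,\eta)$.

\begin{corollary}\label{series}
Suppose that $\eta\in\XX_3$ and that $\|\eta\|_3$ is smaller than a suitable
absolute constant. There is a density $\sigma$ for which the flow \eqref{field}
satisfies \eqref{kin}, and for this flow \eqref{dyn} takes the form \eqref{basic}.
Each $N_n$ is a symmetric $n$-linear map $\XX_3^n\to\XX_1$ of norm at most $C^n$.
\end{corollary}

\begin{proof}
Write $P_n(0)\sigma=(v_n,w_n)$. Since $w_0=\sigma$, condition \eqref{kin} reads
\begin{equation}\label{density}
\sigma+\sum_{n\ge1}K_n\sigma=-\eta_x,\qquad K_n\sigma=w_n-\nabla\eta\cdot v_{n-1}.
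\end{equation}
The symbol of $K_n$ is bounded by $C^n|\xi_1|\cdots|\xi_n|$, so \eqref{density} is
solved by a Neumann series which converges absolutely in $\WW_1$. Its part of degree
$n+1$ consists of at most $2^n$ terms $\pm K_{n_1}\cdots K_{n_p}\eta_x$ with
$n_1+\dots+n_p=n$. After enlarging $C$, the parts of degree $n$ of $\sigma$, and
hence of $V$ and $|V|^2$, thus have symbols bounded by $C^n\prod|\xi_j|$. By the
binomial series, the symbols of $\kappa(\eta)$ are bounded by
$C^n\prod\br{\xi_j}^2$. Symmetrising and using \eqref{young} gives the bound for
$N_n$. The linear part of $V$ is $-r(D)\eta_x$, which gives \eqref{ell}.

Finally, each term of the Neumann series is odd in $x$ and even in $z$. The same is
true of $w$, while the first component of $v$ is even in both variables and the
second is odd in both. Hence $N_n(\eta)$ is symmetric.
\end{proof}

Every small, nonzero solution $\eta\in\XX_3$ of \eqref{basic} thus yields a fully
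localised solitary wave. For computations it is convenient to regroup the series
for $V$.

\begin{lemma}\label{stokes}
Suppose that $\hat\eta$ has compact support. Then, degree by degree in $\eta$,
\begin{equation}\label{recursion}
V=\sum_{j\ge0}\frac{\eta^j}{j!}|D|^jU,\qquad
U=r(D)\,\nabla\cdot\Big(\sum_{j\ge1}\frac{\eta^j}{j!}|D|^{j-1}U'-\eta e\Big),
\end{equation}
where $U$ is a formal power series in $\eta$ and $U'$ is its horizontal part. On such
functions $N_n$ is given by a locally Lipschitz, symmetric symbol $m_n$, which is an
affine function of $c^2$.
\end{lemma}

\begin{proof}
In each degree the sums below are finite and all Fourier transforms have compact
support, so no question of convergence arises. Put
$b=\sum_{l\ge0}|D|^l((-\eta)^l\sigma)/l!$ and $U=r(D)b=(U',b)$. The first identity is
then immediate from \eqref{Pn}. Because $|D|b=-\nabla\cdot U'$, it implies that
\[
w-\nabla\eta\cdot v=b-\nabla\cdot\sum_{j\ge1}\frac{\eta^j}{j!}|D|^{j-1}U',
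\]
and the second identity follows from \eqref{kin}. Formulae \eqref{recursion} determine
$U$ and $V$ recursively using only products, powers of $|D|$ and the operator
$r(D)\nabla\cdot{}$. The symbol of the last operator is Lipschitz, being homogeneous of
degree one and smooth away from the origin. Substitution into \eqref{dyn} gives the
assertion about $N_n$.
\end{proof}

\section{Reduction}\label{sec:red}

Let $B$ be the union of the open discs of radius $\frac14$ centred at $e$ and $-e$, and
note that
\begin{equation}\label{disjoint}
(B+B)\cap B=\emptyset .
\end{equation}
Denote the characteristic functions of $B$ and $\{|\eps k|<\frac14\}$ by $\chi$ and
$\chi_\eps$. Envelopes are taken in the real Banach space
\[
\ZZ=\{\zeta\in\WW_1:\hat\zeta\text{ is real and even in }k_3\},\qquad
\|\zeta\|_\ZZ=\|\br k\hat\zeta\|_{L^1}+\|\br k\hat\zeta\|_{L^2},
\]
whose norm does not depend on $\eps$. The conditions on $\hat\zeta$ say that
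$\zeta(x,z)=\overline{\zeta(-x,z)}=\zeta(x,-z)$. Put
\[
\mu_\eps(k)=\frac{\eps^2\chi_\eps(k)}{\ell(e+\eps k)},\qquad
\mu_0(k)=\frac1{2+k_1^2+2k_3^2},
\]
and define operators $E$, $M$ and $S$ by
\begin{gather*}
(E\zeta)(x,z)=\re\big((\chi_\eps(D)\zeta)(\eps x,\eps z)\,\ee^{\ii x}\big),\\
\widehat{Mf}(k)=2\eps^2\mu_\eps(k)\hat f(e+\eps k),\qquad
\widehat{Sf}(k)=\frac{1-\chi(k)}{\ell(k)}\hat f(k).
\end{gather*}

\begin{proposition}\label{linear}
One has $|\mu_\eps(k)-\mu_0(k)|\lesssim\eps\br k^{-1}$ on $\R^2$. The operators
$E\colon\ZZ\to\XX_3$, $M\colon\XX_1\to\ZZ$ and $S\colon\XX_1\to\XX_3$ are bounded
uniformly in $\eps$, and
\begin{equation}\label{inverse}
L^{-1}=\eps^{-2}EM+S\quad\text{on }\XX_1 .
\end{equation}
\end{proposition}

\begin{proof}
The continuous function $(|k|-1)^2+2k_3^2/|k|$ vanishes only at $\pm e$, and at $k=e+s$
it equals $s_1^2+2s_3^2+O(|s|^3)$. Hence $\ell\gtrsim\br k^2$ outside $B$, which bounds
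$S$. It also follows from \eqref{ell} that
\[
\eps^{-2}\ell(e+\eps k)\gtrsim\br k^2,\qquad
|\eps^{-2}\ell(e+\eps k)-\mu_0(k)^{-1}|\lesssim\eps\br k^3
\]
for $|\eps k|<\frac14$. This proves the first assertion for such $k$. For all other $k$
we have $\mu_\eps=0$ and $\mu_0\lesssim\br k^{-2}\lesssim\eps\br k^{-1}$.

The substitution $\hat f\mapsto\eps^2\hat f(e+\eps\,\cdot)$ preserves the $L^1$ norm and
multiplies the $L^2$ norm by $\eps$. Since $\br k\mu_\eps\lesssim1$ and $B$ is bounded,
this gives the bounds for $M$ and $E$. Lastly,
$\widehat{E\zeta}(e+\eps k)=\frac12\eps^{-2}\hat\zeta(k)$ for $|\eps k|<\frac14$, and
Fourier transforms of symmetric functions are even. Thus
$\widehat{EMf}=\eps^2\chi\hat f/\ell$, which is \eqref{inverse}.
\end{proof}

We seek a solution of \eqref{basic} in the form
\begin{equation}\label{ansatz}
\eta=\eps u-\eps^2SN_2(u)+\eps^3\big(\rho-ST(u)\big),\qquad u=E\zeta,
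\end{equation}
where $(\zeta,\rho)\in\ZZ\times\XX_3$ is the new unknown and
\[
T(u)=N_3(u)-2N_2\big(u,SN_2(u)\big).
\]
Call an $\eps$-dependent map \emph{controlled} if, on each fixed ball, it is defined,
bounded and Lipschitz for all small $\eps$, with constants independent of $\eps$.

\begin{lemma}\label{reduction}
There is a controlled map $R$ from $\ZZ\times\XX_3$ to $\XX_1$ such that \eqref{ansatz}
solves \eqref{basic} whenever
\begin{equation}\label{system}
\zeta+MT(E\zeta)=-\eps MR(\zeta,\rho),\qquad\rho=-\eps SR(\zeta,\rho).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{ansatz} as $\eta=\eps u+\eps^2q$. By multilinearity
$N(\eta)=\eps^2N_2(u)+\eps^3T(u)+\eps^4R$, where
\[
R=2N_2\big(u,\rho-ST(u)\big)+N_2(q)+\frac{N_3(u+\eps q)-N_3(u)}\eps
+\sum_{n\ge4}\eps^{n-4}N_n(u+\eps q).
\]
The functions $u$, $q$ and the first three terms of $R$ are polynomials in $(\zeta,\rho)$
with uniformly bounded coefficients. On a ball of radius $d$ in $\XX_3$ the map $N_n$ is
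bounded by $(Cd)^n$ and has Lipschitz constant at most $nC^nd^{n-1}$, so the series is
controlled too.

By \eqref{disjoint} we have $MN_2(u)=0$. Hence \eqref{inverse} and \eqref{system} give
\[
L^{-1}N(\eta)=\eps E\big(MT(u)+\eps MR\big)+\eps^2SN_2(u)+\eps^3\big(ST(u)+\eps SR\big)
=-\eta.\qedhere
\]
\end{proof}

\section{Derivation of the reduced equation}\label{sec:der}

It remains to identify $MT(E\zeta)$ to leading order. By Lemma~\ref{stokes} and
\eqref{disjoint}, on functions with spectrum in $B$ the map $T$ is the trilinear
multiplier whose symbol $\theta_\eps$ is the symmetrisation of
\[
m_3(\xi_1,\xi_2,\xi_3)
-\frac{2\,m_2(\xi_1,\xi_2+\xi_3)\,m_2(\xi_2,\xi_3)}{\ell(\xi_2+\xi_3)} .
\]
The denominator is Lipschitz and bounded away from zero. Thus $\theta_\eps$ is a
Lipschitz function of $(\xi_1,\xi_2,\xi_3,\eps)\in B^3\times[0,1]$.

\begin{proposition}\label{coefficient}
One has $\frac34\theta_0(e,e,-e)=-\frac{11}8$.
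\end{proposition}

\begin{proof}
A multiplier with continuous symbol $m$ also acts on trigonometric polynomials: it sends
exponentials with frequencies $\xi_1,\dots,\xi_n$ to their product times
$m(\xi_1,\dots,\xi_n)$. This action respects products and compositions. The number
$\frac34\theta_0(e,e,-e)$ is twice the coefficient of $\ee^{\ii x}$ in $T(\cos x)$ when
$c^2=2$, and we may compute it from \eqref{recursion} and \eqref{dyn}.

Let $\eta$ be a trigonometric polynomial in $x$. Suppose that the formal stream function
$\Psi=\ee^{y|D|}\psi(x)$ satisfies $\Psi(x,\eta)=\eta+\text{constant}$. Then
$U=(|D|\psi,0,-\psi_x)$ solves \eqref{recursion}, because the expression in parentheses
there equals $(\text{constant}-\psi)e$. Hence $V=(\Psi_y,0,-\Psi_x)|_{y=\eta}$.

Take $\eta=\alpha\cos x-\alpha^2\cos2x$, and let $\equiv$ denote equality up to multiples
of $\alpha^3\cos3x$ and terms of order $\alpha^4$. We have
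\begin{align*}
\alpha\ee^\eta\cos x&\equiv\alpha\cos x+\tfrac12\alpha^2(1+\cos2x)-\tfrac18\alpha^3\cos x,\\
\alpha^2\ee^{2\eta}\cos2x&\equiv\alpha^2\cos2x+\alpha^3\cos x .
\end{align*}
So $\Psi(x,\eta)=\eta+\frac12\alpha^2+O(\alpha^4)$ for
\[
\Psi=\big(\alpha+\tfrac{13}8\alpha^3\big)\ee^y\cos x-\tfrac32\alpha^2\ee^{2y}\cos2x
+\beta\alpha^3\ee^{3y}\cos3x
\]
with a suitable constant $\beta$. Consequently
\begin{align*}
e\cdot v&\equiv\alpha\cos x+\tfrac12\alpha^2-\tfrac52\alpha^2\cos2x-\tfrac32\alpha^3\cos x,\\
|V|^2&\equiv\alpha^2\ee^{2\eta}-6\alpha^3\cos x\equiv\alpha^2-4\alpha^3\cos x,\\
\eta-\kappa(\eta)&\equiv\eta-\eta_{xx}+\tfrac32\eta_x^2\eta_{xx}
\equiv2\alpha\cos x-5\alpha^2\cos2x-\tfrac38\alpha^3\cos x,
\end{align*}
and therefore
\[
L\eta+N(\eta)=\eta-\kappa(\eta)+|V|^2-2e\cdot v\equiv-\tfrac{11}8\alpha^3\cos x .
\]
The coefficient of $\alpha^2$ shows that $N_2(\cos x)=L\cos2x$, so that
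$SN_2(\cos x)=\cos2x$. The coefficient of $\alpha^3$ on the left is then
$N_3(\cos x)-2N_2(\cos x,\cos2x)=T(\cos x)$. Hence $T(\cos x)$ equals
$-\frac{11}8\cos x$ plus a multiple of $\cos3x$.
\end{proof}

\begin{lemma}\label{cubic}
The map
$\zeta\mapsto\eps^{-1}\big(MT(E\zeta)+\frac{11}8\mu_0(D)(|\zeta|^2\zeta)\big)$
from $\ZZ$ to $\ZZ$ is controlled.
\end{lemma}

\begin{proof}
Write $E\zeta=u_++\overline{u_+}$ with
$u_+=\frac12(\chi_\eps(D)\zeta)(\eps x,\eps z)\ee^{\ii x}$. In the expansion of
$T(E\zeta)$, only the term $3\theta_\eps[u_+,u_+,\overline{u_+}]$ has spectrum meeting the
disc $|k-e|<\frac14$. Thus $MT(E\zeta)$ is the multiplier with symbol
$\mu_\eps(k)\gamma_\eps$ applied to $(\zeta,\zeta,\bar\zeta)$, where
$k=\xi_1+\xi_2+\xi_3$ and
\[
\gamma_\eps=\tfrac34\,\theta_\eps(e+\eps\xi_1,e+\eps\xi_2,-e+\eps\xi_3)\,
\chi_\eps(\xi_1)\chi_\eps(\xi_2)\chi_\eps(\xi_3).
\]
We have $|\gamma_\eps+\frac{11}8|\lesssim\eps\prod\br{\xi_j}$. If all three cut-offs equal
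one, this follows from Proposition~\ref{coefficient} and Lipschitz continuity. Otherwise
$\gamma_\eps=0$ and $\eps\prod\br{\xi_j}\ge\frac14$. Proposition~\ref{linear} now gives
\[
\br k\,\big|\mu_\eps(k)\gamma_\eps+\tfrac{11}8\mu_0(k)\big|
\lesssim\eps\br{\xi_1}\br{\xi_2}\br{\xi_3}.
\]
By Young's inequality, the trilinear map with symbol
$\mu_\eps\gamma_\eps+\frac{11}8\mu_0$ has norm $O(\eps)$ with respect to $\|\cdot\|_\ZZ$.
\end{proof}

By Lemma~\ref{cubic}, the system \eqref{system} has the form
\begin{equation}\label{reduced}
G(\zeta)=\eps F_1(\zeta,\rho),\qquad\rho=\eps F_2(\zeta,\rho),
\end{equation}
where $(F_1,F_2)$ is a controlled map from $\ZZ\times\XX_3$ to itself and
\[
G(\zeta)=\zeta-\tfrac{11}8\mu_0(D)(|\zeta|^2\zeta).
\]
Note that $G$ is a continuous cubic polynomial on $\ZZ$ and that $G(\zeta)=0$ is equation
\eqref{NLS}.

\section{Solution of the reduced equation}\label{sec:sol}

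We have $\zeta_0(x,z)=\frac4{\sqrt{11}}Q(\sqrt2x,z)$, where $Q$ is the ground state of
$-\Delta Q+Q-Q^3=0$ in the plane. The following facts are classical (see Weinstein
\cite{Weinstein}, Kwong \cite{Kwong}, Sulem \& Sulem \cite[\S4.2]{SS} and, for the kernels,
Chang \emph{et al.}\ \cite[\S2.1]{CGNT}).

\begin{theorem}\label{ground}
Equation \eqref{NLS} has exactly one symmetric, positive, decaying solution $\zeta_0$, and
it is a Schwartz function. The kernels in $H^2(\R^2)$ of
\[
A_+=1-\tfrac12\partial_x^2-\partial_z^2-\tfrac{33}{16}\zeta_0^2,\qquad
A_-=1-\tfrac12\partial_x^2-\partial_z^2-\tfrac{11}{16}\zeta_0^2
\]
are spanned by $\{\partial_x\zeta_0,\partial_z\zeta_0\}$ and $\{\zeta_0\}$ respectively.
\end{theorem}

\begin{corollary}\label{iso}
The derivative $\mathrm{d}G[\pm\zeta_0]$ is an isomorphism of $\ZZ$.
\end{corollary}

\begin{proof}
The derivative is $I-\Lambda$, where
$\Lambda h=\frac{11}8\mu_0(D)\big(\zeta_0^2(2h+\bar h)\big)$. Let $\HH$ be the space of
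functions in $H^1(\R^2)$ whose Fourier transforms are real and even in $k_3$. The embeddings
$\HH\cap H^3\subset\ZZ\subset\HH$ are continuous, the first because $\br k^{-2}\in L^2(\R^2)$.
Hence $\Lambda\colon\HH\to\ZZ$ is bounded. Moreover $\Lambda$ is compact on $\HH$, since
multiplication by $\zeta_0^2$ is compact from $H^1$ to $L^2$.

If $h\in\HH$ and $h=\Lambda h$, then $h\in H^3$ and $A_+\re h=A_-\im h=0$. As $\re h$ is
symmetric and $\im h$ is odd in $x$, Theorem~\ref{ground} forces $h=0$. By the Fredholm
alternative $I-\Lambda$ is invertible on $\HH$, and the identity
$(I-\Lambda)^{-1}=I+\Lambda(I-\Lambda)^{-1}$ shows that its inverse is bounded on $\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a sign and put $\zeta=\pm\zeta_0+h$. Then $G(\zeta)=(I-\Lambda)h-\Gamma(h)$, where $\Gamma$
is the sum of a bounded quadratic and a bounded cubic map on $\ZZ$. The system \eqref{reduced}
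becomes
\[
(h,\rho)=\Big((I-\Lambda)^{-1}\big(\Gamma(h)+\eps F_1(\pm\zeta_0+h,\rho)\big),\
\eps F_2(\pm\zeta_0+h,\rho)\Big).
\]
On the closed ball of radius $\delta\le1$ about the origin of $\ZZ\times\XX_3$, the right-hand
side is bounded by $C_0(\delta^2+\eps)$ and has Lipschitz constant at most $C_0(\delta+\eps)$,
with $C_0$ independent of $\delta$ and $\eps$. For $\delta=2C_0\eps$ and small $\eps$ it is
therefore a contraction of this ball.

By Lemma~\ref{reduction}, the fixed point gives a solution $\eta^\pm\in\XX_3$ of \eqref{basic},
and \eqref{ansatz} shows that $\|\eta^\pm\mp\eps E\zeta_0\|_3\lesssim\eps^2$. Since
$\hat\zeta_0$ decays rapidly, removing the cut-off $\chi_\eps$ from $E\zeta_0$ changes it by
$O(\eps)$ in $\XX_3$. Thus
\[
\|\eta^\pm\mp\eps\zeta_0(\eps x,\eps z)\cos x\|_3\lesssim\eps^2,
\]
which contains the uniform estimate in the theorem. In particular $\pm\eta^\pm(0,0)>0$, so the
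two profiles are distinct and nonzero. They are symmetric, lie in $H^3(\R^2)$ and vanish at
infinity because they belong to $\XX_3$. Finally $\|\eta^\pm\|_3\lesssim\eps$, so
Proposition~\ref{flow} and Corollary~\ref{series} supply potentials with which they solve
\eqref{WW1}--\eqref{WW4}.
\end{proof}

\begin{remark}
The flows also have finite kinetic energy. The $L^2(\R^2)$ norm of \eqref{field} is bounded in
$\tau$. Since $|a_n|\le\sqrt2\,n!\,\tau^{-n}$, formula \eqref{Pn} gives
$\|P_n(\tau)\sigma\|_{L^2}\le\sqrt2(2\|\eta\|_{L^\infty}/\tau)^n\|\sigma\|_{L^2}$, so the terms
with $n\ge1$ sum to $O(\tau^{-1})$ in $L^2(\R^2)$ as $\tau\to\infty$. The energy of the term with
$n=0$ is a multiple of $\int|\hat\sigma|^2|k|^{-1}\dd k$. This integral is finite, because
$\hat\sigma\in L^2$ and $\hat\sigma+\ii k_1\hat\eta$ is bounded by \eqref{density} and the
inclusion $L^2*L^2\subset L^\infty$.
\end{remark}

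\end{document}
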